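\documentclass[reqno,10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The resonant mean field equation on pierced domains]{On the resonant mean field equation on pierced domains: a sharp solvability criterion}
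\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
$$\Delta u+\la\frac{e^u}{\int_{\Omega\setminus B(\xi,\eps)}e^u}=0\ \hbox{in}\ \Omega\setminus \overline{B(\xi,\eps)},\qquad u=0\ \hbox{on the boundary},$$
at the resonant values $\la=8\pi k$, $k\ge2$. Ould Ahmedou and Pistoia found solutions converging to $\frac{8\pi+\la}{2}G(\cdot,\xi)$ as $\eps\to0$ when $\Omega$ has a rotational symmetry about $\xi$. We replace the symmetry by a sharp criterion, and we show that these solutions are unique. In a simply connected domain no nondegeneracy assumption is needed. For instance, when $k=2,3,4$ the solutions exist if and only if the Taylor coefficient of order $k+1$ of the Riemann map centred at $\xi$ vanishes. For a class of star-shaped domains there are no other solutions. In the unit disc with $\xi$ not too far from the centre, the number of solutions drops from one to zero at $(k+1)|\xi|^k\sim\eps^{(k-1)/2}$. This answers the two questions raised by Ould Ahmedou and Pistoia.
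\end{abstract}

\subjclass{35J61, 35B44, 35J25, 35A02}
\keywords{mean field equation, pierced domain, resonance, blow-up solutions, nonexistence, uniqueness}
\maketitle

\section{Introduction}

This paper deals with the mean field equation
\begin{equation}\label{p0}
\Delta u+\la\frac{e^u}{\int_{\mathcal D}e^u}=0\ \hbox{ in }\mathcal D,\qquad u=0\ \hbox{ on }\partial\mathcal D,
\end{equation}
on a smooth bounded domain $\mathcal D\subset\rr^2$. It is the Euler--Lagrange equation of $\frac12\int|\nabla u|^2-\la\ln\int e^u$, and it describes equilibrium states in Onsager's theory of point vortices \cite{clmp,k}. For $\la<8\pi$ the functional has a minimizer. For $\la\notin8\pi\mathbb N$, the degree formula of Chen and Lin \cite{cl} gives a solution whenever $\mathcal D$ is not simply connected.

At the resonant values $\la\in8\pi\mathbb N$ topology no longer decides the matter. The case $\la=8\pi$ was settled by Chang, Chen and Lin \cite{ccl} and by Bartolucci and Lin \cite{bl}. In particular, it is shown in \cite{bl} that a disc with a small off-centre hole carries no solution at $\la=8\pi$. Much less is known for $\la=16\pi,24\pi,\dots$

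Let $\Omega$ be a smooth bounded domain, let $\xi\in\Omega$ and set $\Omega_\eps:=\Omega\setminus\overline{B(\xi,\eps)}$. Ould Ahmedou and Pistoia \cite{ap} studied the problem
\begin{equation}\label{p}
\Delta u+\la\frac{e^u}{\int_{\Omega_\eps}e^u}=0\ \hbox{ in }\Omega_\eps,\qquad u=0\ \hbox{ on }\partial\Omega_\eps .
\end{equation}
For $\la>8\pi$ and small $\eps$ they built solutions converging to $\frac{8\pi+\la}2G(\cdot,\xi)$ away from $\xi$. Here
$$G(x,y)=\frac1{2\pi}\ln\frac1{|x-y|}+H(x,y)$$
is the Dirichlet Green's function of $\Omega$, and $H(x,x)$ is the Robin's function. For $\la=8\pi k$ they had to assume that $\Omega$ is invariant under the rotation of angle $\pi/k$ about $\xi$. They asked whether a solution exists when $\xi$ is not a critical point of the Robin's function (Question~1), and whether one exists when $\xi$ is a critical point but $\Omega$ is not symmetric (Question~2). The extension to several holes by Esposito, Figueroa and Pistoia \cite{efp} assumes that the mass at each hole is not a multiple of $8\pi$. We know of no later progress on the resonant case.

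From now on
$$\la=8\pi k,\quad k\ge2\ \hbox{an integer},\qquad U_\xi:=\frac{8\pi+\la}{2}\,G(\cdot,\xi)=4\pi(k+1)G(\cdot,\xi).$$
We allow the hole to move. Given $\xi_n\to\xi_0\in\Omega$ and $\eps_n\to0^+$, we say that a sequence of solutions $u_n$ of \eqref{p}, with $(\xi,\eps)=(\xi_n,\eps_n)$, is \emph{concentrating} if
$$u_n\to U_{\xi_0}\quad\hbox{locally uniformly in }\Omega\setminus\{\xi_0\}.$$

Our criterion involves the following objects. Write $z=x-\xi\in\cc$. Let $h$ be the holomorphic function near $z=0$ with $\re h=2\pi(k+1)H(\cdot,\xi)$ and $h(0)\in\rr$. Put
$$\omega(z):=z^{-k-1}e^{h(z)},\qquad R(\xi):=\Res_{z=0}\omega ,$$
so that $e^{U_\xi}=|\omega|^2$ near $\xi$. If $R(\xi)=0$, then $\omega$ has a primitive $\Lambda=\sum_{j\neq0}\Lambda_jz^j$, and
\begin{equation}\label{D}
D:=\int_{\Omega\setminus B(\xi,\sigma)}e^{U_\xi}\,dx+\pi\sum_{j\ne0}j|\Lambda_j|^2\sigma^{2j}
\end{equation}
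does not depend on the small radius $\sigma$. For $c\in\cc$ let $\Gamma_c$ be the harmonic function in $\Omega\setminus\{\xi\}$ which vanishes on $\partial\Omega$ and satisfies, near $\xi$,
$$\Gamma_c=-4\re(c\Lambda)+2\re\gamma_c\quad\hbox{with $\gamma_c$ holomorphic.}$$
We define an $\rr$-linear map $M$ of $\cc$ and a (possibly degenerate) ellipse $\cE(\xi)$ by
\begin{equation}\label{M}
Mc:=\frac D\pi\,c-\overline{\Res_{z=0}(\omega\gamma_c)},\qquad
\cE(\xi):=\left\{Mc\ :\ |c|\le k\,e^{-\pi(k+1)H(\xi,\xi)}\right\}.
\end{equation}

\begin{thm}\label{main}
Let $K\subset\Omega$ be compact. There is a smooth complex function $\cR(\xi,\eps)$, defined for $\xi$ near $K$ and $|\eps|$ small, even in $\eps$ and with $\cR(\xi,0)=R(\xi)$, which has the following properties. Let $\xi_n\to\xi_0$ in $K$, let $\eps_n\to0^+$, and set
$$y_n:=\eps_n^{-\frac{k-1}2}\;\overline{\cR(\xi_n,\eps_n)}.$$
\begin{itemize}
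\item[(i)] If a concentrating sequence exists, then $R(\xi_0)=0$ and $\dist(y_n,\cE(\xi_0))\to0$.
\item[(ii)] Assume that $R(\xi_0)=0$ and that $M$ is invertible at $\xi_0$. If $y_n$ stays in a compact subset of the interior of $\cE(\xi_0)$, then a concentrating sequence exists (for $n$ large). Any two concentrating sequences coincide for $n$ large.
\item[(iii)] If $\Omega$ is simply connected, then $M$ is invertible at every zero of $R$.
\item[(iv)] If $\xi_n=\xi_0$ and $\Omega$ is invariant under the rotation of angle $2\pi/\ell$ about $\xi_0$, for an integer $\ell$ which does not divide $k$, then a concentrating sequence exists.
\end{itemize}
\end{thm}

The resonant part of the theorem of \cite{ap} is the case $\ell=2k$ of (iv). For a fixed hole, the criterion is the vanishing of finitely many numbers. Let $\sum_jR_j(\xi)\eps^{2j}$ be the Taylor series of $\cR(\xi,\cdot)$. If $\Omega$ is simply connected, let
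$$\psi(w)=\xi+\psi_1w+\psi_2w^2+\cdots,\qquad\psi_1>0,$$
be the Riemann map from the unit disc onto $\Omega$.

\begin{cor}\label{fixed}
Let $\Omega$ be simply connected, let $\xi$ be fixed and let $k\not\equiv1\pmod4$. Problem \eqref{p} has solutions converging to $U_\xi$ as $\eps\to0$ if and only if $R_j(\xi)=0$ for all $j<\frac{k-1}4$. This condition reads
$$\begin{array}{ll}
\psi_{k+1}=0&\hbox{ if }k=2,3,4,\\[2pt]
\psi_{k+1}=0\ \hbox{ and }\ k\,\psi_2\psi_k=(k+2)\,\overline{\psi_2}\,\psi_{k+2}&\hbox{ if }k=6,7,8 .
\end{array}$$
\end{cor}

If $k=4J+1$, the same equations are necessary. Given these, $\overline{R_J(\xi)}\in\cE(\xi)$ is necessary and $\overline{R_J(\xi)}\in\operatorname{int}\cE(\xi)$ is sufficient. If we are free to place the hole, no condition is left.

\begin{cor}\label{moving}
Let $\Omega$ be simply connected. For all small $\eps$ there is a point $\xi_\eps$, lying in a fixed compact subset of $\Omega$, such that \eqref{p} with $\xi=\xi_\eps$ has a solution.
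\end{cor}

Our second theorem shows that, for some domains, Theorem \ref{main} accounts for \emph{all} solutions. We denote by $\nu$ the outer unit normal.

\begin{thm}\label{global}
Assume that $(x-\xi_0)\cdot\nu>0$ on $\partial\Omega$ and that
\begin{equation}\label{star}
I(\xi_0):=\frac1{2\pi}\int_{\partial\Omega}\frac{ds}{(x-\xi_0)\cdot\nu}<\frac{k+2}{k+1}.
\end{equation}
Then every sequence of solutions of \eqref{p} with $\xi_n\to\xi_0$ and $\eps_n\to0$ is concentrating.
\end{thm}

\begin{cor}\label{disc}
Let $\Omega=B(0,1)$, let $0<r_0<\frac{\sqrt{2k+3}}{k+2}$ and let $\sigma\in(0,1)$. If $\eps$ is small enough and $|\xi|\le r_0$, then problem \eqref{p} has
$$\begin{array}{ll}
\hbox{exactly one solution}&\hbox{ if }\ (k+1)|\xi|^k\le(1-\sigma)\,\eps^{\frac{k-1}2},\\[2pt]
\hbox{no solution}&\hbox{ if }\ (k+1)|\xi|^k\ge(1+\sigma)\,\eps^{\frac{k-1}2}.
\end{array}$$
\end{cor}

Thus the answer to Question 1 is negative in general, for every $k\ge2$. The same is true of Question 2, although symmetry is not necessary for existence.

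\begin{cor}\label{examples}
Let $\Omega=\psi(B(0,1))$ and $\xi=0$. Fix a small $\sigma>0$, and then let $\eps$ be small enough.
\begin{itemize}
\item[(a)] If $\psi=w+\sigma(w^{k+1}+w^{k+2})$, problem \eqref{p} has no solution.
\item[(b)] If $\psi=w+\sigma(w^{k+2}+w^{k+3})$, it has exactly one solution.
\item[(c)] If $\psi=w+\sigma w^2$ and $k=2,3,4$, it has exactly one solution.
\end{itemize}
In none of these cases does $\Omega$ have a rotational symmetry about $\xi$. The point $\xi$ is critical for the Robin's function in {\rm(a)} and {\rm(b)}, and is not critical in {\rm(c)}.
\end{cor}

We do not decide what happens when $y_n$ tends to $\partial\cE$. Nor do we know whether $M$ is always invertible when $\Omega$ is multiply connected.

A vector field of the same kind as $R$ was found by del Pino, Esposito and Musso \cite{dem} for the Liouville equation with a Dirac source of integer strength. They place the source near one of its zeros, and Corollary \ref{moving} follows this idea. See \cite{dwz} and its references for recent work on blow-up at such sources. The number $D$ is the analogue of the finite part integral of \cite{ccl,bl}.

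We do not use the projected bubbles of \cite{ap}. Near the hole we write the solutions \emph{exactly}, by a form of Liouville's formula in which the monodromy is factored out as in Floquet theory. We then match Cauchy data with an outer solution, as Baraket and Pacard do in \cite{bp}. The holomorphic function $T$ below was used for blow-up analysis by Nagasaki and Suzuki \cite{ns}, and the description of solutions by unitary monodromy is classical (see \cite{clw}). The main point is an identity for the mass, Lemma \ref{mass}. It turns the constraint $\la=8\pi k$ into an equation which remains regular even if the solution splits into $k$ separate bubbles.

\section{The ansatz}

We write $z=e^\zeta$ with $\zeta=t+i\theta$, and $\av{\cdot}$ for the mean over $\theta$. A prime stands for $d/d\zeta=z\,d/dz$ on holomorphic functions and for $d/dt$ on functions of $t$.

If $-\Delta u=\rho e^u$ in an annulus centred at $\xi$, then $v:=u+2t$ solves
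\begin{equation}\label{liou}
-v_{tt}-v_{\theta\theta}=\rho e^v .
\end{equation}
The function $T:=v_{\zeta\zeta}-\frac12v_\zeta^2$ is then holomorphic in the annulus, and $W:=e^{-v/2}$ satisfies
\begin{equation}\label{W}
W_{\zeta\zeta}+\tfrac12TW=0,\qquad WW_{\zeta\bar\zeta}-|W_\zeta|^2=\rho/8 .
\end{equation}
The second equation is equivalent to \eqref{liou}.

Let $\Phi$ be holomorphic in the annulus. We split it as
$$\Phi=g+\al_0z^{-k}+\al_1+\al_2z^k,$$
where the Laurent series of $g$ has no terms of order $0,\pm k$. We set
$$F:=z^{-k}(1+g),\qquad X:=\begin{pmatrix}F\\1\end{pmatrix},\qquad
N:=\begin{pmatrix}-\al_1/2&-\al_2\\ \al_0&\al_1/2\end{pmatrix},$$
$$\Pi:=(k+\al_1)(1+g)-g'+\al_0z^{-k}(1+g)^2+\al_2z^k,$$
$$P:=-z^{-k}\Pi=F'-\al_0F^2-\al_1F-\al_2 .$$
We always assume that $\Pi$ has no zeros, and we define
\begin{equation}\label{cT}
A:=-k+\frac{\Pi'}\Pi-2\al_0z^{-k}(1+g)-\al_1,\qquad \cT(\Phi):=A'-\frac12A^2+2\al_0z^{-k}\Pi .
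\end{equation}
The eigenvalues of $N$ are $\pm s/2$, where $s^2=\al_1^2-4\al_0\al_2$. Given a Hermitian matrix $Q_0$ and $t_0\in\rr$, let
$$Q(t)=\begin{pmatrix}m&-\bar c\\-c&a\end{pmatrix}:=e^{(t-t_0)N^*}Q_0\,e^{(t-t_0)N},\qquad \tau:=\det Q=am-|c|^2 .$$
Here $a,c,m$ depend on $t$, while $\tau$ does not. Our ansatz is $u=v-2t$ with
\begin{equation}\label{ans}
v=2\ln|P|-2\ln\left(X^*Q(t)X\right),\qquad X^*QX=a-2\re(cF)+m|F|^2 .
\end{equation}

\begin{lemma}\label{rep}
{\rm(a)} If $Q_0N$ is Hermitian and $X^*QX>0$, then \eqref{ans} solves \eqref{liou} with $\rho=8\tau$, and $T=\cT(\Phi)$.

{\rm(b)} Conversely, let $v$ solve \eqref{liou} with $\rho>0$. If $T=\cT(\Phi)$ and $|s|<1$, then $v$ is given by \eqref{ans}, with $Q_0$ positive definite and $Q_0N$ Hermitian.
\end{lemma}

\begin{proof}
Let $\partial_N:=\frac d{d\zeta}+N$, $f:=\al_0F+\al_1/2$ and $e_1:=(1,0)^T$. Then
$$\partial_NX=fX+Pe_1,\qquad\partial_Ne_1=\al_0X-fe_1,\qquad A=P'/P-2f,$$
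and therefore
$$\partial_N(P^{-\frac12}X)=-\tfrac A2P^{-\frac12}X+P^{\frac12}e_1,\qquad
\partial_N(P^{\frac12}e_1)=\tfrac A2P^{\frac12}e_1+\al_0P^{\frac12}X .$$
So, on the universal cover, the vector
\begin{equation}\label{Y}
Y:=e^{(\zeta-t_0)N}P^{-\frac12}X
\end{equation}
satisfies $Y''+\frac12\cT(\Phi)Y=0$ and $\det(Y',Y)=1$. For any Hermitian $Q_0$, the function $W=Y^*Q_0Y$ thus solves \eqref{W} with $T=\cT(\Phi)$ and $\rho=8\det Q_0$. If $Q_0N=N^*Q_0$, then $W=X^*Q(t)X/|P|$. This proves (a).

In (b), $W=e^{-v/2}$ is real and solves the first equation in \eqref{W}. Hence $W=Y^*Q_0Y$ for a unique Hermitian $Q_0$. We have $Q_0>0$ because $W>0$ and $\det Q_0=\rho/8>0$. Since $W$ is periodic in $\theta$ and $Y(\zeta+2\pi i)=\pm e^{2\pi iN}Y(\zeta)$, the matrix $e^{2\pi iN}$ is unitary for the scalar product $Q_0$. As $|s|<1$, its principal logarithm is $2\pi iN$. So $N$ is self-adjoint for $Q_0$.
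\end{proof}

If $Q(t)N$ is Hermitian for one $t$, then it is Hermitian for all $t$. When $m>0$, this property is equivalent to
\begin{equation}\label{herm}
\im(m\al_1+2\bar c\al_0)=0,\qquad c\re\al_1+a\al_0+m\bar\al_2=0 .
\end{equation}
Indeed, the remaining condition $\im(a\al_1+2c\al_2)=0$ follows from these two, after multiplying the second by $\bar c$. In this case $Q'=2QN$, that is,
\begin{equation}\label{flow}
a'=a\al_1+2c\al_2,\qquad m'=-m\al_1-2\bar c\al_0,\qquad c'=-c\al_1-2a\al_0=c\bar\al_1+2m\bar\al_2 .
\end{equation}
If moreover $Q>0$, we may take $s\ge0$. Then $-sQ\le Q'\le sQ$, so that
\begin{equation}\label{slow}
|a'|\le sa,\qquad|m'|\le sm,\qquad|c'|\le s\sqrt{am}.
\end{equation}

\begin{lemma}\label{mass}
Let $Q>0$, let $QN$ be Hermitian and let $t_1<t_2$. Assume that $|cF|<a$ for $t=t_2$, and that $|g|<1$ and $|c|<m|F|$ for $t=t_1$. Then
$$\frac1{4\pi}\int_{t_1<\ln|z|<t_2}8\tau e^u\,dx=2k+\tau\left\{\frac{2\re\al_1}{a(t_1)m(t_1)}+4|\al_2|^2\int_{t_1}^{t_2}\frac{dt}{a^2}+E(t_2)-\tilde E(t_1)\right\},$$
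where, with $V:=a-cF$ and $\tilde V:=mF-\bar c$,
$$E:=\av{\frac{\partial_t|F/V|^2}{1+\tau|F/V|^2}-4\re\frac{\bar\al_2F}{aV}},\qquad
\tilde E:=\av{\frac{\partial_t|\tilde V|^{-2}}{1+\tau|\tilde V|^{-2}}+4\re\frac{\bar\al_0}{m\tilde V}} .$$
\end{lemma}

\begin{proof}
The mean $\av{\partial_t\ln|P|}$ is the winding number of $P$, which is constant. By \eqref{liou}, the left-hand side therefore equals $J(t_2)-J(t_1)$, where $J:=\av{\partial_t\ln X^*QX}$. From \eqref{flow} and \eqref{herm} we get
$$\Big(\frac ca\Big)'=\frac{2\bar\al_2\tau}{a^2},\quad\Big(\frac{\bar c}m\Big)'=-\frac{2\bar\al_0\tau}{m^2},\quad
\Big(\frac{a'}a\Big)'=\frac{4|\al_2|^2\tau}{a^2},\quad\frac{a'}a-\frac{m'}m=\frac{2\tau\re\al_1}{am}.$$
We also have
$$X^*QX=a\Big|1-\frac caF\Big|^2\Big(1+\tau\Big|\frac FV\Big|^2\Big)=m\Big|F-\frac{\bar c}m\Big|^2\Big(1+\frac\tau{|\tilde V|^2}\Big).$$
The winding number of $1-cF/a$ at $t_2$ is $0$, and that of $F-\bar c/m$ at $t_1$ is $-k$. Hence
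$$J=\frac{a'}a+\tau E\ \hbox{ at }t_2,\qquad J=-2k+\frac{m'}m+\tau\tilde E\ \hbox{ at }t_1 .$$
Subtracting and using the last two of the four identities above, we obtain the formula.
\end{proof}

The limit profile is itself of the form \eqref{ans}. Write $k\,e^{h-h(0)}=k+\sum_{j\ge1}\Pi_jz^j$ and put
$$a_\xi:=k\,e^{-h(0)},\qquad\Phi_\xi:=\sum_{j\ge1,\ j\ne k}\frac{\Pi_j}{k-j}z^j+\Pi_kz^k .$$
For $\Phi=\Phi_\xi$ we have $\al_0=\al_1=0$, $\al_2=a_\xi R(\xi)$ and $\Pi=a_\xi e^h$. With $Q_0=\diag(0,a_\xi)$ we have $Q_0N=0$, and \eqref{ans} gives $u=U_\xi$. If $R(\xi)=0$, then $F=-a_\xi\Lambda$.

\section{The linear theory and the boundary conditions}

For $0<r_1\le r_2$, let $\cA^j(r_1,r_2)$ be the space of Laurent series $\phi=\sum\phi_lz^l$ with finite norm
$$\|\phi\|_j^2:=\sum_{l\in\mathbb Z}(1+|l|)^{2j}|\phi_l|^2\max\{r_1^{2l},r_2^{2l}\}.$$
This norm is equivalent to the sum of the $\mathrm H^j(d\theta)$ norms on the two boundary circles. For $j\ge1$ the space is therefore a Banach algebra, with constants independent of $r_1$ and $r_2$. We write $\Phi=\Phi_-+\al_1+\Phi_+$ for the splitting into negative, zero and positive powers.

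\begin{lemma}\label{inv}
There are $\sigma_0,C>0$, depending only on $k$, with the following property. If $\|\Phi_*\|_4\le\sigma_0$ and $\|T-\cT(\Phi_*)\|_1\le\sigma_0$, then $T=\cT(\Phi)$ for some $\Phi$ with
$$\|\Phi-\Phi_*\|_4\le C\|T-\cT(\Phi_*)\|_1 .$$
\end{lemma}

\begin{proof}
The functions $g$, $\al_0z^{-k}$, $\al_1$ and $\al_2z^k$ are bounded projections of $\Phi$. By \eqref{cT}, $\cT$ is thus an analytic map from a ball of $\cA^4$ into $\cA^1$, with bounds independent of the radii. Its differential at $0$ is
$$1\mapsto-k,\qquad z^{\pm k}\mapsto2k\,z^{\pm k},\qquad z^l\mapsto\frac{l(k^2-l^2)}k\,z^l\quad(l\ne0,\pm k).$$
This is an isomorphism, and the inverse function theorem applies.
\end{proof}

We decrease $\sigma_0$ so that $\|\Phi\|_4\le2\sigma_0$ implies $|g|<\frac12$, $|\Pi-k|<\frac12$ and $|s|<1$. Then we fix $r>0$ so small that, for all $\xi$ in a compact neighbourhood of $K$, we have $\overline{B(\xi,2r)}\subset\Omega$ and $\|\Phi_\xi\|_4\le\sigma_0$ in $\cA^4(r,r)$. Constants may depend on $r$ from now on. We take $t_0=\ln r$. Unless $t$ is displayed, $a,c,m$ denote the entries of $Q_0$, and $a_\eps,c_\eps,m_\eps$ denote those of $Q(\ln\eps)$.

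\medskip\noindent\emph{The outer condition.}
For $\varphi$ close to $U_\xi$ in $\mathrm H^3(\partial B(\xi,r))$ and $|\rho|$ small, the problem
\begin{equation}\label{ext}
-\Delta u=\rho e^u\ \hbox{ in }\Omega\setminus\overline{B(\xi,r)},\qquad u=0\ \hbox{ on }\partial\Omega,\qquad u=\varphi\ \hbox{ on }\partial B(\xi,r)
\end{equation}
has a unique solution near $U_\xi$. By the implicit function theorem it depends smoothly on $(\xi,\varphi,\rho)$. Let $\mathcal N(\xi,\varphi,\rho)\in\mathrm H^2$ be its derivative $\partial_tu$ on $\partial B(\xi,r)$. We require the function $u$ given by \eqref{ans} to satisfy
\begin{equation}\label{out}
\partial_tu-\mathcal N(\xi,u,8\tau)=0\quad\hbox{on }|z|=r .
\end{equation}
The left-hand side takes values in $\mathrm H^2$. It is a smooth function of $\xi,a,c,m$ and of the trace of $\Phi$ in $\mathrm H^4(\{|z|=r\})$, and it does not involve $\eps$.

\medskip\noindent\emph{The inner condition.}
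Let $\de\in\{\eps,\eps^{3/2}\}$ and $\de^*:=\eps^2/\de$. The reflection $\phi^\#(z):=\overline{\phi(\eps^2/\bar z)}$ is an isometry of $\cA^j(\de,\de^*)$, and it reduces to complex conjugation on $|z|=\eps$. For $b\in\cc$ and $d\in\rr$ put
$$L:=\ln\frac{\Pi}{k(1+g)^2},\qquad
\cI:=\frac{L+L^\#}2-\ln\left(1-\frac{bz^k}{1+g}-\Big(\frac{bz^k}{1+g}\Big)^\#+\frac d{(1+g)(1+g)^\#}\right).$$
If $b=\bar c_\eps/m_\eps$ and $d=\eps^{2k}a_\eps/m_\eps$, then \eqref{ans} gives
$$\frac u2=\cI-\ln\frac{m_\eps}{k\eps^{k-1}}\quad\hbox{on }|z|=\eps .$$
For the moment we regard $b$ and $d$ as free parameters, and we require
\begin{equation}\label{inn}
\cI_-=0\quad\hbox{in }\cA^3(\de,\de^*).
\end{equation}
Since $\cI^\#=\cI$, this means that $\cI$ is a real constant, which we call $\mu$. We collect the parameters as
$$q:=(\al_1,c,m,b,d),\qquad|q|_\de:=|\al_1|+|c|+|m|+(\de^*)^k|b|+|d| .$$

\begin{prop}\label{bvp}
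There are $\sigma_1,\sigma_2,\eps_0>0$ such that the following holds for $\eps<\eps_0$, $\xi$ near $K$, $\de\in\{\eps,\eps^{3/2}\}$ and $|q|_\de<\sigma_1$. Equations \eqref{out} and \eqref{inn} have exactly one solution $(\Phi,a)\in\cA^4(\de,r)\times\rr$ with the given $\al_1$ and with $\|\Phi-\Phi_\xi\|_4+|a-a_\xi|<\sigma_2$. It satisfies
$$\|\Phi-\Phi_\xi\|_4+|a-a_\xi|+|\mu|=O(\de^*+|q|_\de).$$
The map $(\xi,q)\mapsto(\Phi,a,\mu)$ is smooth. When $q$ is measured by $|\cdot|_\de$, its first and second derivatives are bounded uniformly in $\eps$. If $|q|_{\eps^{3/2}}<\sigma_1$, the two choices of $\de$ give the same solution, and
\begin{equation}\label{a0}
\al_0=O(\eps^{3k/2}).
\end{equation}
The same bound holds for the first derivatives of $\al_0$.
\end{prop}

\begin{proof}
The unknowns are $(\Phi_+,a)$ and $\Phi_-$. The trace of $\Phi_-$ on $|z|=r$ has norm $O(\de)\|\Phi_-\|_4$. The restriction of $\Phi_+$ to $\cA^4(\de,\de^*)$ has norm $O(\de^*)\|\Phi_+\|_4$. Both equations are smooth, with derivatives bounded independently of $\eps$.

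At $(\Phi,a,q)=(\Phi_\xi,a_\xi,0)$, equation \eqref{out} holds exactly and \eqref{inn} holds up to $O(\de^*)$. The linearization at this point is block diagonal up to $O(\de^*)$. We check that the two blocks are invertible, denoting variations by a dot.

\emph{The outer block.} When $\Phi_-=0$ and $q=0$, we have $\tau=0$ and $u=2\ln|\Pi|-2(k+1)t-2\ln a$. Thus
$$\dot u=2\re\frac{\dot\Pi}\Pi-\frac{2\dot a}a,\qquad\dot\Pi=\sum_{l\ge1,\ l\ne k}(k-l)\dot g_lz^l+\dot\al_2z^k .$$
So $(\dot\Phi_+,\dot a)\mapsto\dot u$ is an isomorphism onto the real harmonic functions in $B(\xi,r)$ with trace in $\mathrm H^3$. The linearization of \eqref{out} sends this trace to the jump of $\partial_t$ between its harmonic extensions to $B(\xi,r)$ and to $\Omega\setminus B(\xi,r)$, the latter vanishing on $\partial\Omega$. This map is an isomorphism from $\mathrm H^3$ onto $\mathrm H^2$. Its inverse is a multiple of the single layer potential of $G$.

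\emph{The inner block.} At $\Phi=0$ and $b=d=0$,
$$2\dot\cI_-=\dot L_-=\frac{\dot\al_0}kz^{-k}-\sum_{l\le-1,\ l\ne-k}\frac{k+l}k\,\dot g_lz^l .$$
This is an isomorphism between the negative parts of $\cA^4$ and $\cA^3$, uniformly in $\eps$.

The implicit function theorem now gives the solution and the uniform bounds. The norms for $\de=\eps^{3/2}$ dominate those for $\de=\eps$. After decreasing $\sigma_1$ and $\eps_0$, the two solutions therefore agree by uniqueness. Finally, $|\al_0|\de^{-k}\le\|\Phi\|_4$ gives \eqref{a0}.
\end{proof}

We can now define the function in Theorem \ref{main}:
\begin{equation}\label{cR}
\cR(\xi,\eps):=\al_2/a_\xi\quad\hbox{for the solution with }q=0 .
\end{equation}

\begin{lemma}\label{propR}
{\rm(a)} $\cR$ extends to a smooth function of $(\xi,\eps)$ which is even in $\eps$, and $\cR(\xi,0)=R(\xi)$.

{\rm(b)} Let $R(\xi_0)=0$. As $\xi\to\xi_0$, $\eps\to0$ and $|q|_\eps\to0$, the differential of $\al_2$ with respect to $c$ converges to the map $\dot c\mapsto a_{\xi_0}\Res(\omega\gamma_{\dot c})$.

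{\rm(c)} Let $c=b=0$. If $\Omega$ and $\xi$ are rotated by an angle $\phi$, then $\al_0$ is multiplied by $e^{ik\phi}$ and $\al_2$ by $e^{-ik\phi}$.
\end{lemma}

\begin{proof}
(a) Take $\de=\eps$ and write $\Phi_-(z)=\Xi(\eps/z)$. Then $\Xi$ and $\Phi_+$ lie in spaces which do not depend on $\eps$. For $q=0$ the two equations involve only the traces
$$\Xi\big(\tfrac\eps re^{-i\theta}\big)+\Phi_+(re^{i\theta})\qquad\hbox{and}\qquad\Xi(e^{-i\theta})+\Phi_+(\eps e^{i\theta}).$$
These are smooth in $(\eps,\Xi,\Phi_+)$ for $|\eps|<r/2$. At $\eps=0$ the solution is $\Xi=0$, $\Phi_+=\Phi_\xi$, $a=a_\xi$, and it is nondegenerate. Replacing $(\eps,\Xi(w))$ by $(-\eps,\Xi(-w))$ preserves the first trace and rotates the second by $\pi$. Evenness follows by uniqueness.

(b) Since the outer block is invertible, \eqref{out} alone determines $(\Phi_+,a)$ as a smooth function, independent of $\eps$, of $\xi,\al_1,c,m$ and the trace of $\Phi_-$ on $|z|=r$. This trace and its derivatives in $q$ are $O(\eps)$. So it suffices to differentiate \eqref{out} at $\xi=\xi_0$, $q=0$, $\Phi_-=0$.

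There $N=0$, and the first variations of $\tau$ and of $Q'$ vanish. Since $F=-a\Lambda$, we get
$$\dot u=2\re\gamma-4\re(\dot c\Lambda),\qquad\gamma:=\dot\Pi/\Pi-\dot a/a .$$
The linearized equation says that $\dot u$ extends harmonically to $\Omega\setminus\{\xi_0\}$ with zero boundary values. Hence $\dot u=\Gamma_{\dot c}$, and $\gamma=\gamma_{\dot c}$ up to a constant. Now $\dot\al_2$ is the coefficient of $z^k$ in $\dot\Pi=az^{k+1}\omega\,(\gamma+\dot a/a)$. As $\Res\omega=0$, the claim follows.

(c) Replacing $\Phi(z)$ by $\Phi(e^{-i\phi}z)$ rotates $\Pi$. It also multiplies the rotated $X$ by a diagonal unitary matrix and conjugates $N$ by the same matrix. A diagonal $Q_0$ is unaffected, so both equations are preserved, and uniqueness gives the claim.
\end{proof}

It remains to impose finitely many equations on $q$:
\begin{equation}\label{sys}
\left\{\begin{aligned}
&b=\bar c_\eps/m_\eps,\qquad d=\eps^{2k}a_\eps/m_\eps,\qquad m_\eps=k\eps^{k-1}e^\mu,\\
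&\im(m\al_1+2\bar c\al_0)=0,\qquad c\re\al_1+a\al_0+m\bar\al_2=0,\\
&\Theta=0 .
\end{aligned}\right.
\end{equation}
Here
$$\Theta:=\frac{2\re\al_1}{a_\eps m_\eps}+4|\al_2|^2\int_{\ln\eps}^{\ln r}\frac{dt}{a(t)^2}+E(\ln r)-\tilde E(\ln\eps)+\frac2\pi\int_{\Omega\setminus B(\xi,r)}e^u\,dx,$$
and in the last term $u$ is the solution of \eqref{ext} with $\rho=8\tau$.

\begin{lemma}\label{glue}
Let $|q|_\eps$ and $\eps$ be small. If $q$ solves \eqref{sys}, and if $m>0$ and $\tau>0$, then \eqref{ans} and \eqref{ext} together define a solution of \eqref{p}.
\end{lemma}

\begin{proof}
We have $Q>0$, and $QN$ is Hermitian by the second line of \eqref{sys}. So $-\Delta u=8\tau e^u$ in $\eps<|z|<r$, by Lemma \ref{rep}. The first line of \eqref{sys} and \eqref{inn} give $u=0$ on $|z|=\eps$. By \eqref{out}, the Cauchy data match on $|z|=r$. Finally, Lemma \ref{mass} gives
\begin{equation}\label{total}
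\int_{\Omega_\eps}8\tau e^u\,dx=8\pi k+4\pi\tau\,\Theta,
\end{equation}
and the right-hand side equals $\la$.
\end{proof}

\section{Estimate of the solutions}

In this section $u_n$ is a sequence of solutions of \eqref{p}, with $\xi_n\to\xi_0$ and $\eps_n\to0$. We usually omit the index $n$. Since $u>0$, the numbers $\rho:=\la/\int e^u$ are bounded. We put
$$p(\theta):=\tfrac12v_t(\ln\eps,\theta)\ge1 .$$
The flux of $u$ into the hole is $\int_{|z|=\eps}|\nabla u|\,ds=4\pi(\av p-1)$.

We recall a result of Brezis and Merle \cite[Theorem 1 and Corollary 1]{bm}. Suppose that $-\Delta w=f\in \mathrm L^1$ in a bounded planar domain, with $w=0$ on the boundary. Then
$$\int\exp\frac{(4\pi-\sigma)|w|}{\|f\|_{\mathrm L^1}}\le\frac{4\pi^2}{\sigma}(\hbox{diameter})^2\qquad\hbox{for }0<\sigma<4\pi,$$
and $e^{|w|}$ belongs to every Lebesgue space of finite exponent.

\begin{lemma}\label{reg}
Let $x_0\in\overline\Omega\setminus\{\xi_0\}$ have a neighbourhood $O$ with $\limsup\int_{O\cap\Omega_\eps}\rho e^u<4\pi$. Then $u_n$ is bounded near $x_0$, together with all its derivatives.
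\end{lemma}

\begin{proof}
We have $0\le u\le\int G(\cdot,x)\rho e^{u(x)}dx$. The contribution of $\Omega_\eps\setminus O$ to this integral is bounded near $x_0$. The exponential of the contribution of $O$ is bounded in $\mathrm L^{1+\sigma}$ for some $\sigma>0$. Hence $\rho e^u$ is bounded in $\mathrm L^{1+\sigma}$ near $x_0$. The same inequality then bounds $u$ in a smaller neighbourhood, and elliptic estimates bound its derivatives.
\end{proof}

The next lemma rules out bubbles at the scale of the hole.

\begin{lemma}\label{flux}
Let $B(\xi_0,2r_1)\subset\Omega$, and assume that $T_n\to T_*$ uniformly on $|z|=r_1$. Then $\av{T_*}=-\beta^2/2$ for some $\beta\ge1$. Moreover $p_n\to\beta$ in $\mathrm H^2(d\theta)$, and $T_n\to-\beta^2/2$ in $\mathrm H^1(d\theta)$ on $|z|=\eps_n$.
\end{lemma}

\begin{proof}
On $|z|=\eps$ we have $v=2\ln\eps$, so \eqref{liou} gives
\begin{equation}\label{Tb}
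T=-\tfrac14\rho\eps^2-\tfrac12p^2-ip_\theta .
\end{equation}
The mean $\av T$ does not depend on $t$. Hence $\av{p^2}\to\beta^2:=-2\av{T_*}$, and we can take $\beta\ge1$.

Write $T=\sum_jT_{(j)}z^j$, so that $|T_{(j)}|\le Cr_1^{-j}$. By \eqref{Tb}, $\re T$ is bounded in $\mathrm L^1(d\theta)$ on $|z|=\eps$. Its Fourier coefficients are therefore bounded, which gives $|T_{(-j)}|\le C\eps^j$ for $j\ge1$. Consequently
\begin{equation}\label{Tmid}
T=-\tfrac12\beta^2+o(1)+O\big(|z|+\eps/|z|\big)\qquad\hbox{for }2\eps\le|z|\le r_1/2 .
\end{equation}

\emph{Step 1: $p\to\beta$ in $\mathrm L^2$.} Let $w(x):=\eps\av W(\ln\eps+x)$ for $x\ge0$. Since $u\ge0$, we have $w(x)\le e^{-x}$. The real part of the first equation in \eqref{W} gives $\av W''=-2\av{W\re T}$.

Fix $0<\beta_1<\beta$. By \eqref{Tmid} there is $x_1$ such that, for $n$ large, $w''\ge\beta_1^2w$ on $[x_1,|\ln\eps|-x_1]$. On this interval the maximum principle gives
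$$w(x)\le e^{-\beta_1(x-x_1)}+\eps e^{x_1}.$$
On the other hand, $\av v$ is concave in $t$, and its slope at $\ln\eps$ is $2\av p$. By Jensen's inequality, $w(x)\ge e^{-\av px}$. Letting $n\to\infty$, then $x\to\infty$, and then $\beta_1\to\beta$, we obtain $\liminf\av p\ge\beta$. Together with $\av{p^2}\to\beta^2$, this proves Step 1.

\emph{Step 2: bootstrap.} Let $f:=p-\beta$, a real function. For $j\ge1$, the $j$-th Fourier coefficient of \eqref{Tb} reads
$$(j-\beta)f_j=\tfrac12(f^2)_j+T_{(j)}\eps^j .$$
We have $|(f^2)_j|\le\av{f^2}\to0$, so $(f_j)\to0$ in $\ell^{4/3}$. By the Hausdorff--Young inequality, $f^2\to0$ in $\mathrm L^2$. The same equation now gives $f\to0$ in $\mathrm H^1$. Then $f^2\to0$ in $\mathrm H^1$, and so $f\to0$ in $\mathrm H^2$. The assertion on $T$ follows from \eqref{Tb}.
\end{proof}

From now on we write
$$\eta:=\eps^{\frac{k-1}2}.$$

\begin{prop}\label{apriori}
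Let $u_n$ be concentrating. For $n$ large, $u_n$ is the function given by Lemma \ref{glue} for a solution $q$ of \eqref{sys} with $\tau>0$. Moreover
$$m=(k+o(1))\eta^2,\quad c=O(\eta),\quad\al_1=O(\eta^2),\quad b=O(\eta^{-1}),\quad d=O(\eps^{2k}\eta^{-2}),$$
and $\cR(\xi,\eps)=O(\eta)$.
\end{prop}

\begin{proof}
\emph{Step 1: $u$ has the form \eqref{ans}.} By elliptic estimates, $u\to U_{\xi_0}$ smoothly on compact subsets of $\Omega\setminus\{\xi_0\}$. The limit is harmonic, so $\rho\to0$. Lemma \ref{flux} applies with $\beta=k$.

For any small $\sigma$, the flux through $|z|=\sigma$ tends to $4\pi(k+1)$, and the flux into the hole tends to $4\pi(k-1)$. These add up to $\la$, so the mass outside $B(\xi,\sigma)$ tends to $0$. By Lemma \ref{reg}, the convergence holds up to $\partial\Omega$. Thus, outside $B(\xi,r)$, $u$ is the solution of \eqref{ext} near $U_\xi$.

Lemma \ref{flux} also shows that $\|T-\cT(\Phi_\xi)\|_1\to0$ in $\cA^1(\eps,r)$. By Lemma \ref{inv}, $T=\cT(\Phi)$ with $\|\Phi-\Phi_\xi\|_4\to0$ in $\cA^4(\eps,r)$. In particular $\al_1\to0$, $\al_0=o(\eps^k)$, $\al_2=O(1)$ and $s\to0$. By Lemma \ref{rep}, $u$ has the form \eqref{ans}, with $Q>0$, $QN$ Hermitian and $\rho=8\tau$.

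Near a point of $|z|=r/2$, both $W=Y^*Q_0Y$ and the vector $Y$ in \eqref{Y} converge. The four products of a component of the limit of $Y$ with the conjugate of a component are linearly independent. Hence $Q_0\to\diag(0,a_{\xi_0})$.

\emph{Step 2: the matrix $Q$ at the hole.} Let $S:=\diag(\eps^{-k},1)$, and put
$$Z:=S^{-1}X,\qquad\tilde Q:=\eps^{k+1}SQS .$$
On $|z|=\eps$ we have, uniformly in $\theta$,
$$Z\to(e^{-ik\theta},1)^T,\qquad Z'\to(-ke^{-ik\theta},0)^T,\qquad P'/P\to-k,$$
and also $S^{-1}NS\to0$. There $W=1/\eps$ and $W_t=-pW$, and these conditions become
$$Z^*\tilde QZ=|\Pi|\to k,\qquad\partial_t\ln(Z^*\tilde QZ)=\re(P'/P)-p\to-2k .$$
Since $\tilde Q>0$, the mean of the first relation shows that $\tilde Q$ is bounded and that $\tilde Q_{11}+\tilde Q_{22}\to k$. The second relation then gives $-2k\tilde Q_{11}\to-2k^2$. So $\tilde Q_{11}\to k$ and $\tilde Q_{22}\to0$.

Define $b$ and $d$ by the first line of \eqref{sys}. We have shown that
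$$m_\eps=(k+o(1))\eta^2,\qquad\eps^{2k}|b|^2\le d=\tilde Q_{22}/\tilde Q_{11}\to0 .$$
Hence $|q|_\eps\to0$. As $(\Phi,a)$ satisfies \eqref{out} and \eqref{inn}, it is the solution of Proposition \ref{bvp}. The first two lines of \eqref{sys} hold. The third follows from \eqref{total}, because $\tau>0$.

\emph{Step 3: the size of the parameters.} By \eqref{slow} and $s\to0$, we have
$$a(t)=\eps^{o(1)},\qquad m(t)=\eta^2\eps^{o(1)}\qquad\hbox{uniformly on }[\ln\eps,\ln r].$$
Recall that $|c(t)|^2<a(t)m(t)$. Thus $\eps^{k/2}|b|\le\eps^{\frac12+o(1)}$, so $|q|_{\eps^{3/2}}\to0$ and \eqref{a0} holds.

On $|z|=\eps$ we have $|\tilde V|\sim k/\eps$, and $\partial_t\tilde V/\tilde V=O(1)$ by \eqref{slow}. Hence $\tilde E(\ln\eps)=O(\eps^2)$. The term $E(\ln r)$ and the last term of $\Theta$ are bounded. The equations $\Theta=0$ and \eqref{herm} therefore give
\begin{equation}\label{boot}
\begin{gathered}
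|\re\al_1|\le Ca_\eps m_\eps\Big(1+|\al_2|^2\int_{\ln\eps}^{\ln r}\frac{dt}{a(t)^2}\Big),\\
|\im\al_1|\le2|\al_0|\sqrt{\frac am},\qquad|\al_2|\le|\re\al_1|\sqrt{\frac am}+|\al_0|\frac am .
\end{gathered}
\end{equation}
It follows first that $|\al_1|\le\eta^2\eps^{o(1)}$, and then that $|\al_2|\le\eta\,\eps^{o(1)}$. In particular $s\ln\eps\to0$ and $|\al_2|^2\ln\eps\to0$. By \eqref{slow}, $a(t)=a_{\xi_0}+o(1)$ and $m(t)=(k+o(1))\eta^2$ uniformly in $t$. Using \eqref{boot} again, we get $\al_1=O(\eta^2)$ and $\al_2=O(\eta)$. The bounds on $c,b,d$ follow at once.

Finally, $|q|_\eps=O(\eta)$. Proposition \ref{bvp} and \eqref{cR} then give $a_\xi\cR(\xi,\eps)=\al_2+O(\eta)=O(\eta)$.
\end{proof}

\section{A contraction mapping argument and the proof of the main theorem}

In view of Proposition \ref{apriori}, we scale the parameters as
$$c=\eta\hat c,\qquad m=\eta^2\hat m,\qquad\al_1=\eta^2\hat\al,\qquad b=\eta^{-1}\hat b,\qquad d=\eps^{2k}\eta^{-2}\hat d .$$
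We divide the equations of \eqref{sys} by $\eta^{-1}$, $\eps^{2k}\eta^{-2}$, $\eta^2$, $\eta^4$, $\eta^3$ and $1$, in this order. The result is a system of eight real equations for the eight real unknowns $\hat q:=(\hat\al,\hat c,\hat m,\hat b,\hat d)$.

\begin{lemma}\label{limit}
Let $\xi_n\to\xi_0$ and $\eps_n\to0$, and assume that $y_n$ is bounded. Then $R(\xi_0)=0$. Up to terms which tend to $0$ in $C^1$ on compact subsets of $\{\hat m>0\}$, the scaled system is
\begin{equation}\label{lim}
\left\{\begin{aligned}
&\hat b=\overline{\hat c}/\hat m,\qquad\hat d=a_{\xi_0}/\hat m,\qquad\hat m=k,\\
&\hat m\im\hat\al=0,\qquad\hat c\re\hat\al+a_{\xi_0}\hat m\left(y_n+\overline{\Res(\omega\gamma_{\hat c})}\right)=0,\\
&\frac{2\re\hat\al}{a_{\xi_0}\hat m}+\frac{2D}\pi=0 .
\end{aligned}\right.
\end{equation}
Moreover $\tau/\eta^2=a_{\xi_0}\hat m-|\hat c|^2+o(1)$.
\end{lemma}

\begin{proof}
We have $R(\xi_0)=\lim\cR(\xi_n,\eps_n)=0$. All the estimates below hold in $C^1$ with respect to $\hat q$, on compact sets.

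We have $|q|_{\eps^{3/2}}=O(\eps^{1/2})$, so \eqref{a0} gives $\al_0=O(\eps^{3/2}\eta^3)$. We also have $|q|_\eps=O(\eta)$, and all the components of $q$ other than $c$ contribute $o(\eta)$ to this norm. Proposition \ref{bvp} and Lemma \ref{propR}(b) give
$$a=a_{\xi_0}+o(1),\qquad\mu=o(1),\qquad\frac{\al_2}\eta=a_{\xi_0}\big(\overline{y_n}+\Res(\omega\gamma_{\hat c})\big)+o(1).$$

Let $S:=\diag(\eta^{-1},1)$. The entries of $SQ_0S$ are $\hat m$, $-\overline{\hat c}$, $-\hat c$ and $a$. The entries of $S^{-1}NS$ are $\mp\al_1/2$, $-\eta\al_2$ and $\al_0/\eta$, and they are all $O(\eta^2)$. Hence
$$SQ(t)S=SQ_0S+O(\eta^2|\ln\eps|)\qquad\hbox{on }[\ln\eps,\ln r].$$
This yields the first two lines of \eqref{lim}, the formula for $\tau$, and the limit of the first term of $\Theta$.

The second term of $\Theta$ is $O(\eta^2|\ln\eps|)$. On $|z|=\eps$ we have $\eps\tilde V=\hat me^{-ik\theta}+o(1)$ and $\eps\,\partial_t\tilde V=O(1)$, so $\tilde E(\ln\eps)=O(\eps^2)$. On $|z|=r$ we have $F/V\to-\Lambda$, so
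$$E(\ln r)\to\av{\partial_t|\Lambda|^2}=2\sum_jj|\Lambda_j|^2r^{2j}.$$
The last term of $\Theta$ tends to $\frac2\pi\int_{\Omega\setminus B(\xi_0,r)}e^{U_{\xi_0}}$. By \eqref{D}, these two limits add up to $2D/\pi$.
\end{proof}

System \eqref{lim} is triangular. It determines $\hat m=k$ and $\hat\al=-ka_{\xi_0}D/\pi$, it expresses $\hat b$ and $\hat d$ in terms of $\hat c$ and $\hat m$, and it leaves the single equation
\begin{equation}\label{red}
M\hat c=y_n .
\end{equation}
Note also that
\begin{equation}\label{kappa}
k\,a_{\xi_0}=\big(k\,e^{-\pi(k+1)H(\xi_0,\xi_0)}\big)^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
The function $\cR$ is given by \eqref{cR} and Lemma \ref{propR}(a).

(i) By Proposition \ref{apriori}, $y_n$ and $\hat q$ are bounded and $\hat m\to k$. Lemma \ref{limit} gives $R(\xi_0)=0$ and $M\hat c=y_n+o(1)$. Since $\tau>0$, we have $|\hat c|^2\le ka_{\xi_0}+o(1)$. By \eqref{kappa}, this is the claim.

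(ii) Let $M$ be invertible and let $y_n$ be bounded. Then \eqref{lim} has exactly one solution $\hat q^0_n$. It stays in a compact set, and the Jacobian matrix at $\hat q_n^0$ has bounded inverse. By Lemma \ref{limit} and the contraction mapping principle, for $n$ large the scaled system has exactly one solution $\hat q_n$ in a ball of fixed radius about $\hat q_n^0$, and $\hat q_n-\hat q_n^0\to0$.

If $y_n$ stays in a compact subset of the interior of $\cE(\xi_0)$, then $\tau>0$ for $n$ large, by \eqref{red} and \eqref{kappa}. Lemma \ref{glue} then gives a solution of \eqref{p}. These solutions are concentrating, because $\|\Phi-\Phi_{\xi_n}\|_4\to0$ and $Q(t)\to\diag(0,a_{\xi_0})$ locally uniformly in $t$.

Conversely, by Proposition \ref{apriori}, any concentrating sequence comes from a bounded sequence of solutions of the scaled system with $\hat m\to k$, and $y_n$ is bounded. By Lemma \ref{limit} these solutions are at distance $o(1)$ from $\hat q_n^0$. So they equal $\hat q_n$ for $n$ large, which proves uniqueness.

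(iii) This is Lemma \ref{sc}(b) in the Appendix.

(iv) Take $c=b=0$. Since $e^{2\pi ik/\ell}\ne1$, Lemma \ref{propR}(c) gives $\al_0=\al_2=0$ for all small $\al_1,m,d$. In particular $y_n=0$. The matrix $N$ is diagonal, so $c(t)\equiv0$. Thus the first and the fifth equation of \eqref{sys} hold identically. The other four form a system for $(\hat\al,\hat m,\hat d)$, whose limit in \eqref{lim} has a nondegenerate solution, whatever $M$ is. We solve it as in (ii). Since $\tau=am>0$, Lemma \ref{glue} applies.
\end{proof}

\section{Star-shaped domains and the proof of the corollaries}

\begin{proof}[Proof of Theorem \ref{global}]
It suffices to prove the claim along a subsequence. We may assume that $\rho\to\rho_*$ and that $\rho e^u\,dx$ converges weakly to a measure $\mathfrak m$ on $\overline\Omega$. Let $\Sigma$ be the finite set of points $x\ne\xi_0$ with $\mathfrak m(\{x\})\ge4\pi$. By Lemma \ref{reg}, we may also assume that $u\to u_*\ge0$ smoothly on compact subsets of $\overline\Omega\setminus(\Sigma\cup\{\xi_0\})$. Choose $r_1$ with $B(\xi_0,2r_1)\subset\Omega\setminus\Sigma$. Lemma \ref{flux} applies and provides a number $\beta\ge1$.

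\emph{Step 1: $\beta>k-\frac12$.} The Pohozaev identity in $\Omega_\eps$ reads
$$\frac12\int_{\partial\Omega}(x-\xi)\cdot\nu\,|\nabla u|^2ds-4\pi\av{(p-1)^2}=2\rho\int_{\Omega_\eps}(e^u-1)\,dx\le2\la .$$
Moreover $\int_{\partial\Omega}|\nabla u|\,ds=\la-4\pi(\av p-1)$. The Cauchy--Schwarz inequality gives, in the limit,
$$(2k+1-\beta)^2\le I(\xi_0)\left(4k+(\beta-1)^2\right).$$
Suppose that $\beta\le k-\frac12$. Then $4k+(\beta-1)^2\le(k+1)^2$, and so
$$I(\xi_0)\ge\Big(1+\frac1{2(k+1)}\Big)^2>\frac{k+2}{k+1}.$$
This contradicts \eqref{star}.

\emph{Step 2: the limit.} Extend $u$ by zero to the hole. Then $\Delta u$ is a measure of mass at most $2\la$ in $\Omega$, so $u\to u_*$ in $\mathrm L^1(\Omega)$. In $B(\xi_0,r_1)$ we get
$$-\Delta u_*=\rho_*e^{u_*}+4\pi\vartheta\,\de_{\xi_0},\qquad4\pi\vartheta=\mathfrak m(\{\xi_0\})-4\pi(\beta-1),$$
where $\de_{\xi_0}$ is the Dirac mass. We have $\vartheta\ge0$ because $u_*\ge0$.

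If $\rho_*>0$, the integrability of $e^{u_*}$ forces $\vartheta<1$. The result of Brezis and Merle then gives $e^{u_*}\in\mathrm L^{1+\sigma}$ near $\xi_0$ for some $\sigma>0$. So, whether or not $\rho_*=0$, the function $u_*+2\vartheta\ln|z|$ is continuous at $\xi_0$, and $\rho_*|z|^2e^{u_*}\to0$ as $z\to0$. By scaling and elliptic estimates, $T_*(z)\to-\frac12(1-\vartheta)^2$ as $z\to0$. Hence $\beta=|1-\vartheta|$.

Since $\beta>1$ by Step 1, we must have $\vartheta=1+\beta$, and therefore $\rho_*=0$. It follows that $\mathfrak m(\{\xi_0\})=8\pi\beta$ and
$$\mathfrak m(\overline\Omega\setminus\{\xi_0\})=8\pi(k-\beta)<4\pi .$$
So $\Sigma$ is empty. As $\rho_*=0$, the measure $\mathfrak m$ is carried by $\xi_0$. Thus $\beta=k$, $\vartheta=k+1$ and $u_*=U_{\xi_0}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fixed}]
Since $k\not\equiv1\pmod4$, the exponent $\frac{k-1}2$ is not an even integer. So $y_n\to0$ if the stated coefficients vanish, and $|y_n|\to\infty$ otherwise. We conclude by Theorem \ref{main}(i)--(iii) and Lemma \ref{sc}(a),(c).
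\end{proof}

\begin{proof}[Proof of Corollary \ref{moving}]
Fix a conformal map $\Psi$ from the unit disc onto $\Omega$. It is smooth up to the boundary, and $\Psi_w$ does not vanish on the closed disc. By Taylor's formula and Cauchy's estimates, the coefficient of $w^{k+1}$ in $\Psi\big(\frac{w+w_0}{1+\bar w_0w}\big)$ is
$$\Psi_w(w_0)(1-|w_0|^2)\big((-\bar w_0)^k+o(1)\big)\qquad\hbox{as }|w_0|\to1 .$$
By Lemma \ref{sc}(a), $R(\Psi(w_0))$ is this number multiplied by $(k+1)\big(|\Psi_w(w_0)|/\Psi_w(w_0)\big)^{k+1}$. So $R\circ\Psi$ has winding number $-k$ on a circle $|w_0|=r_1$ with $r_1$ close to $1$.

Let $K:=\Psi(\{|w_0|\le r_1\})$. For small $\eps$, the function $\cR(\cdot,\eps)$ has the same winding number, and hence a zero $\xi_\eps\in K$. Along any sequence $\eps_n\to0$ for which $\xi_{\eps_n}$ converges, Theorem \ref{main}(ii),(iii) applies with $y_n=0$. So a solution exists for all small $\eps$.
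\end{proof}

\begin{proof}[Proof of Corollary \ref{disc}]
In the unit disc $I(\xi)=(1-|\xi|^2)^{-1/2}$, so \eqref{star} holds for $|\xi|\le r_0$. By Lemma \ref{sc},
$$R(\xi)=(k+1)(1-|\xi|^2)(-\bar\xi)^k,$$
and $\cE(0)$ is the closed unit disc. By Lemma \ref{propR}(c), $\cR(e^{i\phi}\xi,\eps)=e^{-ik\phi}\cR(\xi,\eps)$. The Taylor expansion of $\cR(\cdot,\eps)$ at $0$ therefore starts with a multiple of $\bar\xi^k$, and
$$|\cR(\xi,\eps)|=(k+1+o(1))|\xi|^k\qquad\hbox{as }(\xi,\eps)\to(0,0).$$

Suppose that one of the two assertions fails along a sequence with $\eps_n\to0$ and $\xi_n\to\xi_0$. By Theorem \ref{global}, all solutions are concentrating. For the first assertion we have $\xi_0=0$ and $\limsup|y_n|\le1-\sigma$, so Theorem \ref{main}(ii) gives exactly one solution. For the second, the existence of solutions implies $\xi_0=0$ and $\limsup|y_n|\le1$, by Theorem \ref{main}(i), whereas $\liminf|y_n|\ge1+\sigma$. In both cases we reach a contradiction.
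\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
For small $\sigma$ the map $\psi$ is conformal and \eqref{star} holds, so all solutions are concentrating. By Lemma \ref{sc}, we have $R(0)\neq0$ in case (a), $\cR(0,\eps)=O(\eps^{k+1})$ in case (b), and $\cR(0,\eps)=O(\eps^2)$ in case (c). In the last two cases $y_n\to0$. Theorem \ref{main} gives the number of solutions.

A rotational symmetry of order $\ell$ about $\xi$ forces $\ell$ to divide $j-1$ whenever $\psi_j\ne0$. This leaves only $\ell=1$. Finally, $\xi$ is a critical point of the Robin's function if and only if $\frac{dh}{dz}(0)=(k+1)\psi_2/\psi_1^2$ vanishes.
\end{proof}

\appendix
\section{Simply connected domains}

\begin{lemma}\label{sc}
Let $\Omega$ be simply connected, and let $\psi$ be its Riemann map centred at $\xi$.
\begin{itemize}
\item[(a)] $R(\xi)=(k+1)\psi_{k+1}$.
\item[(b)] If $R(\xi)=0$, then $\re(\bar c\,Mc)>0$ for all $c\ne0$. For the unit disc and $\xi=0$, $Mc=c/k$.
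\item[(c)] If $R(\xi)=0$, then
$$R_1(\xi)=\frac{(k+1)^3}{(k-1)^2\psi_1^3}\left(k\,\psi_2\psi_k-(k+2)\,\overline{\psi_2}\,\psi_{k+2}\right).$$
\item[(d)] If $\psi_2=\dots=\psi_{k+1}=0$, then $\cR(\xi,\eps)=O(\eps^{k+1})$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w=\psi^{-1}(x)$. Then $G(x,\xi)=-\frac1{2\pi}\ln|w|$ and $\omega=w^{-k-1}$ on all of $\overline\Omega\setminus\{\xi\}$.

(a) Compute the residue of $\omega\,dz=w^{-k-1}d\psi$ in the variable $w$.

(b) Now $\Lambda$ extends to $\overline\Omega\setminus\{\xi\}$. Write $\Lambda=\sum_{j\ge-k}f_jw^j$, with $f_j:=0$ for $j<-k$. By Stokes' theorem and \eqref{D},
$$D=\frac1{2i}\int_{\partial\Omega}\bar\Lambda\,d\Lambda=\pi\sum_{j\ge1}j\left(|f_j|^2-|f_{-j}|^2\right).$$
The condition $\Gamma_c=0$ on $|w|=1$ gives
$$\gamma_c=2\sum_{j\ge1}\big(cf_j+\overline{cf_{-j}}\big)w^j+\hbox{const},\qquad
\Res(\omega\gamma_c)=-2\sum_{j\ge1}jf_{-j}\big(cf_j+\overline{cf_{-j}}\big).$$
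Substituting in \eqref{M}, we find
$$\re(\bar c\,Mc)=\sum_{j\ge1}j\,\big|cf_j+\overline{cf_{-j}}\big|^2 .$$
Suppose that this vanishes for some $c\neq0$. Then $\re(c\Lambda)$ is constant on $\partial\Omega$. Since $|d\Lambda/dz|=|\omega|=1$ there, the tangential derivative of $\im(c\Lambda)$ never vanishes. This is impossible on a closed curve. For the disc, $f_{-k}=-1/k$ is the only nonzero coefficient, and the formulas above give $Mc=c/k$.

(c) We expand the solution with $q=0$ and $\de=\eps$, using Lemma \ref{propR}(a). Let
$$h_1:=\frac{dh}{dz}(0)=\frac{(k+1)\psi_2}{\psi_1^2}.$$
On the mode $z^l$ of $g$, the linearizations of $\Pi$ and $L$ at $\Phi=0$ are the multiplications by $k-l$ and by $-(k+l)/k$. So, for $\Phi_\xi$, the coefficient of $z$ in $L$ is $-\frac{k+1}{k-1}h_1$. By \eqref{inn}, the coefficient of $z^{-1}$ in $L$ is $\frac{k+1}{k-1}\bar h_1\eps^2+O(\eps^3)$. All the other negative modes of $\Phi$, including $\al_0z^{-k}$, are $O(\eps^3)$ on $|z|=r$.

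Let $\gamma$ be the coefficient of $\eps^2$ in $\ln\Pi$. It is meromorphic in $|z|<r$, with principal part $\varkappa/z$, where
$$\varkappa=-\Big(\frac{k+1}{k-1}\Big)^2\,\bar h_1 .$$
By \eqref{out}, $\re\gamma$ extends harmonically to $\Omega\setminus\{\xi\}$ and is constant on $\partial\Omega$. Hence $\gamma=(\varkappa/w-\bar\varkappa w)/\psi_1+\hbox{const}$. As in Lemma \ref{propR}(b),
$$R_1(\xi)=\Res(\omega\gamma)=\frac{(k+2)\,\varkappa\,\psi_{k+2}-k\,\bar\varkappa\,\psi_k}{\psi_1},$$
which is the stated formula.

(d) In this case $h=h(0)+O(z^{k+1})$, so $R(\xi)=0$ and $\Phi_\xi=O(z^{k+1})$. For $q=0$ and $\de=\eps$, the pair $(\Phi_\xi,a_\xi)$ solves \eqref{out} exactly and \eqref{inn} up to $O(\eps^{k+1})$. By the proof of Proposition \ref{bvp}, the true solution differs from it by $O(\eps^{k+1})$.
\end{proof}

\end{document}
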